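# Reaching Hyperentangled Communication Rates with Linear Optics at Optimal Photon Cost

Claude

*Autonomous unpublished manuscript*

**Abstract**

A photon with $n$ two-level degrees of freedom (DoFs) holds $n$ qubits, and a link that loses it with probability $\epsilon\le\frac12$ can carry $n(1-2\epsilon)$ qubits per photon. To use this rate, one must move the qubits from separate photons onto the carrier and back. However, the teleportation receiver proposed for this purpose passes at most one qubit when it is built from linear optics. We construct a linear-optical multiplexer and demultiplexer that are exact for every $n$ and have an arbitrarily small, heralded failure probability. At fixed failure probability, the demultiplexer uses $O(2^n)$ ancilla photons, against order $4^n$ for mode-by-mode Knill–Laflamme–Milburn teleportation. No linear-optical device can work with fewer than $2^n-n-1$. We also show that the best rate of a receiver with $N$ ancilla photons is $(1-2\epsilon)\log_2(N+1)$, to within three qubits. Finally, we bound the success probability of teleportation through any fixed interferometer, for every dimension and ancilla size. The bound proves that Grice's Bell analyzers are optimal among all such circuits.

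---

Quantum networks distribute entanglement by sending photons, and loss in transit limits their throughput. This makes it worthwhile to load each transmitted photon with many qubits. Polarization, orbital angular momentum, time bin and frequency can all be used at once, as they are in hyperentangled states [1]. A photon with $n$ two-level DoFs occupies $d=2^n$ modes, and an interferometer can apply any unitary operation to it. Its qubits, however, cannot be sent to different places or measured at different times until they are transferred to separate particles.

Nemirovsky Levy, Pereg and Segev [2] proposed to teleport $n$ qubits onto one carrier photon, transmit it, and teleport them back onto $n$ photons. With ideal conversions, this link is an erasure channel of quantum capacity $n(1-2\epsilon)$ [3]. That is the most a single photon in $2^n$ modes allows without feedback. The corresponding two-way limits for general light of bounded mean energy were settled recently [4]. All these capacities presuppose ideal terminals. For linear-optical terminals, Ref. [2] appeals to hyperentanglement-assisted Bell measurements. Those require the two measured photons to be entangled beforehand in a spare DoF [5,6], whereas the carrier and the receiver's photon come from independent sources. In fact, Calsamiglia's rank argument [7] limits a linear-optical version of that receiver to the single-qubit rate $1-2\epsilon$, whatever $n$ is.

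Additional photons help, but the known trade-offs are poor. Joining and splitting of photonic states have been studied for $n=2$ [8]. Schemes that teleport or fuse a $d$-mode photon with about $d$ ancilla photons succeed with probability of order $1/d^2$ [9,10], and fusion with the minimal ancilla was recently shown to succeed with probability at most $1/d$ [11]. Pairwise fusion succeeds with high probability but keeps only a two-dimensional subspace [12]. The teleporter of Knill, Laflamme and Milburn (KLM) [13] can be applied to every mode, but a constant success probability then costs order $d^2$ photons.

Here, we show that order $d$ ancilla photons suffice for exact demultiplexing with any fixed success probability below one, and that order $d$ are necessary. This brings the rate $n(1-2\epsilon)$ within reach of linear optics for every $n$. We then find how the rate depends on the number of photons available at the receiver, and derive a general limit on linear-optical teleportation.

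Our setting is that of KLM. A device consists of finitely many modes, passive interferometers, photon-number-resolving detectors and classical feed-forward, all ideal. It consumes an ancilla state of at most $N$ photons, prepared in advance and independent of the input. Vacuum modes are free. The carrier has basis states $|x\rangle_C$, with $x\in\{0,1\}^n$, and a dual-rail qubit is one photon in two modes. We call a converter *exact with failure probability $\delta$*, where $0<\delta<1$, if it heralds success with probability at least $1-\delta$ and then reproduces every input perfectly.

Multiplexing is the easy direction. We keep the transmitter of Ref. [2] and perform each of its $n$ Bell measurements with Grice's analyzer [14]. This gives an exact multiplexer with at most $2n^2/\delta$ ancilla photons.

To demultiplex, we attach to each carrier mode a "rail" of $L$ ancilla modes $A$ and $L$ ancilla modes $B$. As in KLM, we use the Fock states $|j\rangle_A=|1^j0^{L-j}\rangle$ and $|j\rangle_B=|0^j1^{L-j}\rangle$. The ancilla also contains a register $R$ of $n$ dual-rail qubits, which will hold the output:

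$$|\Omega\rangle=\sum_{\mathbf j\in\{0,\dots,L\}^d}\ \prod_x\sqrt{\pi(j_x)}\ |\mathbf j\rangle_A|\mathbf j\rangle_B|c(\mathbf j)\rangle_R,\qquad c(\mathbf j)=\bigoplus_x (j_x \bmod 2)\,x. \tag{1}$$

Here $\pi$ is the probability distribution on $\{0,\dots,L\}$ with $\pi(j)\propto\gamma^{-j}$. Each carrier mode interferes with its $A$ modes, and the photons are counted. If the carrier occupies mode $x$, the counts are $\mathbf k=\mathbf j+\mathbf e_x$, where $\mathbf e_x$ is a unit vector. The register then holds $c(\mathbf k)\oplus x$, which is $x$ up to known bit flips. The carrier reappears in the $B$ modes, where we correct its phases and erase it by a measurement in the Hadamard basis.

The process can fail in two ways. A count of zero can occur on any of the $d$ rails, whereas a count of $L+1$ can occur only on the rail that holds the carrier. Choosing $\gamma<1$ makes the first event exponentially rare in $L$, and we pay for the second only once. The success probability is

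$$p=\gamma\left(\frac{1-\gamma^{L}}{1-\gamma^{L+1}}\right)^{d}. \tag{2}$$

The limit $\gamma\to1$ gives the KLM value $[L/(L+1)]^d$. For eight qubits and $L=50$, that value is about $0.006$, while $\gamma=0.88$ gives about $0.84$ with the same number of photons. Shaped KLM amplitudes were introduced by Franson et al. [15], and Guanzon et al. modified them to obtain a noiseless amplifier [16]. The register is a form of gate teleportation [13,17]. Our observation is that a gain common to all rails does not distort a single photon, so the gain can be used to suppress failures.

Equation (2) requires $L$ of order $\log d$, because one empty rail is fatal. To remove this factor, we first spread the carrier over a redundant set of modes, so that a small fraction of empty rails can be repaired by a linear filter. This step borrows from frame expansions for erasures [18] and from fan-out teleporters [19]. Spreading scrambles the label $x$, so we copy $x$ in two halves, and each time spread only over the half that is not being copied. Our main result is that an exact demultiplexer with failure probability $\delta$ exists with

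$$N\le n+2^n\min\left\{\left\lceil\frac{2}{\delta}\ln(2^n+1)\right\rceil,\ \frac{2640}{\delta^{2}}\right\}. \tag{3}$$

Conversely, for any demultiplexer, with any feed-forward and any nonzero success probability, the entanglement fidelity conditioned on success obeys

$$F\le\frac{N+n+1}{2^n}. \tag{4}$$

Exact operation therefore requires $N\ge2^n-n-1$, and the optimal cost at fixed $\delta$ is $\Theta(2^n)$. Loading qubits onto a photon has polynomial cost, whereas unloading them has a cost proportional to the number of modes. Sections A–D of the supplementary information give the derivations, and Table 1 compares the schemes.

| Scheme | Ancilla photons | Success probability |
|---|---|---|
| Receiver of Ref. [2], with linear optics | $n+1$ | $0$ for $n\ge2$ |
| Qudit Bell analyzers [10] | about $d$ | about $2/d^2$ |
| KLM teleporter [13] on every mode | about $d^2/\delta$ | $1-\delta$ |
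| This work, geometric amplitudes | about $(2d/\delta)\ln d$ | $1-\delta$ |
| This work, redundant modes | $O(d/\delta^2)$ | $1-\delta$ |
| Any demultiplexer | fewer than $d-n-1$ | $0$ |

**Table 1** Exact transfer of the full state of a photon in $d=2^n$ modes, for small $\delta$.

We now turn to the communication rate. The demultiplexer also heralds a lost carrier, so the complete link is exactly an erasure channel on $n$ qubits. If each converter has failure probability $\delta$, the capacity is at least $n(1-2\epsilon-4\delta)$.

One might hope to do better with an inexact receiver and error correction. Let $C_Q(N)$ be the largest quantum capacity of the channel from the carrier to the receiver's dual-rail qubits and detection record. We optimize over the number of DoFs and over all receivers that process each carrier separately with at most $N$ ancilla photons. Let $C_2(N)$ be the same quantity with two-way classical communication. As in Ref. [2], the outer code is unrestricted. Section E shows that

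$$-3\le C_Q(N)-(1-2\epsilon)\log_2(N+1)\le1\qquad\left(0\le\epsilon\le\tfrac12\right), \tag{5}$$

$$-3\le C_2(N)-(1-\epsilon)\log_2(N+1)\le1\qquad(0\le\epsilon\le1). \tag{6}$$

Thus, however many DoFs are available, each further qubit per photon costs a doubling of the receiver's ancilla, up to a constant factor overall.

The same methods apply to teleportation between distant parties. Suppose that the sender passes the input photon and at most $N$ ancilla photons through one fixed interferometer and counts photons. The ancilla may be entangled in any way with the receiver, who may apply any quantum operation. Section F proves that exact teleportation of a $d$-mode photon, for any $d\ge2$, succeeds with probability

$$p\le\max\left\{0,\ 1-\frac{d-1}{N+1}\right\}. \tag{7}$$

For $d=2$, the dual-rail KLM teleporter [13,20] attains this value for every $N$. It also follows that a fixed two-qubit Bell analyzer with $K$ ancilla photons succeeds with probability at most $(K+1)/(K+2)$, which Grice's analyzers attain. To our knowledge, this optimality had been proved only without ancilla photons [21] and for polarization-preserving interferometers [22]. The endpoint $N=d-1$ of Eq. (7) corresponds to the bound of Ref. [11].

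Omitting the register from our constructions gives teleporters of exactly this type. The least $N$ that allows failure probability $\delta$ therefore satisfies

$$\frac{d-1}{\delta}-1\ \le\ N\ \le\ d\,\min\left\{\left\lceil\frac2\delta\ln(d+1)\right\rceil,\ \frac{360}{\delta^2}\right\}. \tag{8}$$

This fixes the optimal scaling in $d$ at fixed $\delta$, and in $\delta$ at fixed $d$. Moreover, teleportation needs no multiphoton entangled ancilla. It suffices to use $\lceil1536\,d/\delta^3\rceil$ independent single photons, each shared between the parties by a beam splitter.

To conclude, linear optics can approach the full rate of a hyperentangled carrier, and at fixed failure probability we have found the receiver's photon cost up to a constant factor. The constants are not optimized, and we have counted neither imperfections inside the terminals nor the offline work of preparing the ancillas. Two questions remain open: whether Eq. (7) survives feed-forward at the sender, and how the gap in Eq. (8) closes when $d$ and $1/\delta$ grow together.

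# Supplementary Information

## Section A: Calculating the Success Probability of a Copying Step

We begin with one rail, following KLM [13]. Number the input mode $0$ and the $A$ modes $1,\dots,L$. Apply the Fourier transform

$$a_i^\dagger\mapsto\frac1{\sqrt{L+1}}\sum_{l=0}^{L}\omega^{il}b_l^\dagger,\qquad\omega=e^{2\pi \mathrm i/(L+1)},$$

and count photons, obtaining a pattern $s$ with total $k\le L$. Let $a(s)$ be the amplitude of $s$ for an empty input mode and ancilla $|k\rangle_A$. By unitarity, $\sum_{|s|=k}|a(s)|^2=1$.

For $k\ge1$, the same total also arises from one input photon and ancilla $|k-1\rangle_A$. The occupied modes are then $0,\dots,k-1$ instead of $1,\dots,k$. This shift multiplies each $b_l^\dagger$ by $\omega^{-l}$, so the amplitude is

$$a(s)\,\omega^{-\sum_l l s_l}. \tag{S1}$$

The two amplitudes differ only by a known phase.

We now describe a general step that copies $\nu$ of the carrier's bits. Write its basis as $|u,w\rangle$, where $u\in\{0,1\}^\nu$ and $w$ takes $h=d/2^\nu$ values. In each block $u$, apply an isometry $V:\mathbb C^h\to\mathbb C^D$, which is an interferometer with vacuum in the unused ports. The input $\psi$ becomes $\tilde\psi=(\mathbb I\otimes V)\psi$, on modes $y=(u,z)$ with $1\le z\le D$.

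Attach a rail to each mode $y$, and use the ancilla of Eq. (1) with any $\gamma>0$, a register of $\nu$ qubits, and

$$c(\mathbf j)=\bigoplus_{u,z}(j_{u,z}\bmod2)\,u .$$

This ancilla has $2^\nu DL+\nu$ photons.

Measure all rails, and declare failure if some total $k_y$ equals $L+1$. Otherwise, put $S_u=\{z:k_{u,z}\ge1\}$. A carrier in mode $y$ contributes only through the term $\mathbf j=\mathbf k-\mathbf e_y$. Since $\pi(k-1)=\gamma\pi(k)$ for $1\le k\le L$, Eq. (S1) gives the unnormalized state

$$\sqrt\gamma\,\prod_y a(s_y)\sqrt{\pi(k_y)}\ \sum_u\sum_{z\in S_u}e^{\mathrm i\varphi_{u,z}}\,\tilde\psi_{u,z}\,|\mathbf k-\mathbf e_{u,z}\rangle_B\,|c(\mathbf k)\oplus u\rangle_R, \tag{S2}$$

with known phases $\varphi_y$.

The state $|\mathbf k-\mathbf e_y\rangle_B$ differs from $|\mathbf k\rangle_B$ by one additional photon, in the $k_y$-th $B$ mode of rail $y$. We select that mode from each rail with $k_y\ge1$. Together, the selected modes hold a single photon, the new carrier. All other $B$ modes are in a fixed Fock state and are discarded. Phase shifters remove $\varphi_y$, and mode swaps in $R$ remove $c(\mathbf k)$.

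At this point, block $u$ has been acted on by $P_{S_u}V$, where $P_S$ projects onto the coordinates in $S$. Define

$$\lambda=\min_u\lambda_{\min}(V^\dagger P_{S_u}V).$$

If $\lambda=0$, declare failure. Otherwise, apply to block $u$ the filter

$$G_u=\sqrt\lambda\,(V^\dagger P_{S_u}V)^{-1}V^\dagger P_{S_u}.$$

Since $G_uG_u^\dagger=\lambda(V^\dagger P_{S_u}V)^{-1}\le\mathbb I$, the filter is a block of a unitary matrix. It can therefore be realized by an interferometer with extra ports, where a click heralds failure.

Because $G_uP_{S_u}V=\sqrt\lambda\,\mathbb I$, every successful outcome implements a multiple of

$$|u,w\rangle_C\mapsto|u,w\rangle_C\,|u\rangle_R .$$

Summing the squared prefactors over all patterns gives

$$p=\gamma\ \mathbb E\,\min_u\lambda_{\min}(V^\dagger P_{S_u}V). \tag{S3}$$

In this expectation, the $k_y$ are independent with law $\pi$. Each $z$ therefore belongs to each $S_u$ independently, with probability $t=1-\pi(0)$.

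Without the register, the same calculation describes exact teleportation, with the $B$ modes held by the receiver. The sender then uses one fixed interferometer.

## Section B: Choosing the Redundant Modes

Let $2^\nu\le2h$, $0<t\le1$ and $tD\ge12h$. Let each $S_u$ contain each of the $D$ coordinates independently with probability $t$. We show that some isometry $V$ satisfies

$$\mathbb E\,\max_u\left\|V^\dagger P_{S_u}V-t\,\mathbb I\right\|\le4t\sqrt{\frac{12h}{tD}}. \tag{S4}$$

The proof is a standard net argument. Draw $V$ from the Haar measure, and fix $u$ and a unit vector $\phi$. Then $v=V\phi$ is uniform on the unit sphere of $\mathbb C^D$. With $\xi_z$ the indicator of $z\in S_u$, define

$$Y=\langle\phi|(V^\dagger P_{S_u}V-t\,\mathbb I)|\phi\rangle=\sum_z(\xi_z-t)|v_z|^2 .$$

We may write $|v_z|^2=g_z/\sum_{z'}g_{z'}$, where the $g_z$ are independent exponential variables of mean one. Their sum has mean $D$ and is independent of these ratios. Hence, $D|v_z|^2$ is the conditional mean of $g_z$ given the ratios. For $|\tau|\le\frac12$, Jensen's inequality gives

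$$\mathbb E\,e^{\tau DY}\le\mathbb E\,e^{\tau\sum_z(\xi_z-t)g_z}=\left[\mathbb E\,\frac1{1-\tau(\xi-t)}\right]^D\le e^{2\tau^2tD}.$$

The last step uses $1/(1-x)\le1+x+2x^2$ for $|x|\le\frac12$, together with $\mathbb E(\xi-t)=0$ and $\mathbb E(\xi-t)^2\le t$.

The unit sphere of $\mathbb C^h$ has a $\frac14$-net with at most $9^{2h}$ points. Every Hermitian $X$ obeys $\|X\|\le2\max|\langle\phi|X|\phi\rangle|$, with the maximum taken over that net [23]. As $u$, $\phi$ and the sign vary, there are at most $4h\cdot9^{2h}\le e^{6h}$ variables $\pm Y$. Bounding the exponential of their maximum by the sum of their exponentials, and applying Jensen's inequality again, we obtain

$$\mathbb E\max(\pm Y)\le\frac{6h+2\tau^2tD}{\tau D}\qquad\left(0<\tau\le\tfrac12\right).$$

The choice $\tau=\sqrt{3h/(tD)}\le\frac12$ makes the right side $2t\sqrt{12h/(tD)}$. Thus, Eq. (S4) holds on average over $V$, and hence for some fixed $V$.

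## Section C: Assembling the Converters

**Completing the demultiplexer.** Once all $n$ bits are copied, the state is $\sum_x\psi_x|x\rangle_C|x\rangle_R$. Send the carrier through the interferometer with entries $(-1)^{x\cdot y}/\sqrt d$ and detect it. Outcome $y$ leaves $\sum_x(-1)^{x\cdot y}\psi_x|x\rangle_R$, which is corrected by a phase flip on each qubit $i$ with $y_i=1$. This step is deterministic. If the carrier was lost in transit, the selected $B$ modes are empty and this final click is absent, so the loss is heralded.

**Geometric amplitudes.** Take $\nu=n$ and $h=D=1$. Equation (S3) becomes $p=\gamma t^d$, with

$$1-t=\pi(0)=\frac{\gamma^L(1-\gamma)}{1-\gamma^{L+1}}.$$

This is Eq. (2). Now set $\gamma=1-\delta/2$ and $L=\lceil(2/\delta)\ln(d+1)\rceil$. Then $\gamma^L\le1/(d+1)$, so

$$\pi(0)\le\frac\delta2\,\frac{\gamma^L}{1-\gamma^L}\le\frac{\delta}{2d},\qquad p\ge\left(1-\frac\delta2\right)^2\ge1-\delta .$$

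The ancilla has $dL+n$ photons, or $dL$ without the register. This proves the first upper bound in Eqs. (3) and (8).

**Redundant modes.** Take $\gamma=1$ and $D=12h(L+1)$, with $2^\nu\le2h$. The complement $T_u$ of $S_u$ contains each coordinate with probability $q=1/(L+1)$, and $qD=12h$. Apply Eq. (S4) to the sets $T_u$. Since $V^\dagger P_{S_u}V=\mathbb I-V^\dagger P_{T_u}V$, we find

$$p=1-\mathbb E\max_u\|V^\dagger P_{T_u}V\|\ge1-q-4q=1-\frac5{L+1}.$$

The step uses $12dL(L+1)+\nu$ photons.

For demultiplexing, perform one step for the first $\lceil n/2\rceil$ bits and another for the remaining $\lfloor n/2\rfloor$ bits. Both satisfy $2^\nu\le2h$. With $L+1=\lceil10/\delta\rceil$, the total failure probability is at most $\delta$, and

$$N\le24d\cdot\frac{10}\delta\cdot\frac{11}\delta+n .$$

This completes Eq. (3). For teleportation, one step with $\nu=0$ and $L+1=\lceil5/\delta\rceil$ uses at most $360d/\delta^2$ photons, as stated in Eq. (8).

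**Independent single photons.** Take $\nu=0$, $L=1$ and $t=\delta/2$, so that $\gamma=(1-t)/t$. The ancilla is a product of $D$ copies of $\sqrt t\,|10\rangle_{AB}+\sqrt{1-t}\,|01\rangle_{AB}$, written in photon numbers. Each Fourier transform is a balanced beam splitter. Equations (S3) and (S4) give

$$p\ge(1-t)\left(1-4\sqrt{\frac{12d}{tD}}\right).$$

For $D=\lceil1536\,d/\delta^3\rceil$, both factors are at least $1-\delta/2$.

**The multiplexer.** For every integer $g\ge1$, Grice's analyzer [14] uses $2^g-2$ ancilla photons and unambiguously identifies a uniformly chosen dual-rail Bell state with probability $1-2^{-g}$. The measurement effect of a conclusive outcome is positive and vanishes on three Bell states, so it is a multiple of the projector onto the fourth. The analyzer therefore teleports a qubit exactly, with the same probability.

Following Ref. [2], prepare $d^{-1/2}\sum_x|x\rangle_{A_1\cdots A_n}|x\rangle_C$, where $A_1,\dots,A_n$ now denote dual-rail qubits. Measure input qubit $i$ jointly with $A_i$. The Pauli corrections on $C$ are mode permutations and phase shifts. Choosing $n/\delta\le2^g<2n/\delta$ gives failure probability at most $\delta$, with $n+1+n(2^g-2)\le2n^2/\delta$ photons.

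If the multiplexer fails, the sender blocks the carrier. The link is then an erasure channel with erasure probability $\epsilon'\le\epsilon+2\delta$. Its capacity is $n\max\{0,1-2\epsilon'\}\ge n(1-2\epsilon-4\delta)$.

## Section D: Bounding the Number of Ancilla Photons

We extend Calsamiglia's argument [7] to devices in which the input photon may survive. Decompose the ancilla into pure states $|\Omega\rangle$, and imagine that all discarded modes are also counted. Both steps only refine the Kraus decomposition.

Fix a complete detection record $s$ containing $m$ photons. The record fixes all feed-forward settings, so the interferometers combine into one passive unitary $U$. The Kraus operator is

$$K\psi=\langle s|\,U a^\dagger(\psi)\,|\Omega\rangle=\sum_i f_i(\psi)\,\langle s|\,b_i^\dagger U\,|\Omega\rangle ,$$

where $Ua^\dagger(\psi)U^\dagger=\sum_if_i(\psi)b_i^\dagger$, each $f_i$ is a linear functional, and $\langle s|$ acts on the detected modes. A detected mode with count zero contributes nothing, since $\langle0|b_i^\dagger=0$. Therefore,

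$$\operatorname{rank}K\le m+M, \tag{S5}$$

where $M$ is the number of undetected output modes that the input light can reach.

Suppose the output consists of $n'$ dual-rail qubits, and let $\Pi$ project onto their space. Then $M\le2n'$. By photon-number conservation, $\Pi K\ne0$ requires $m+n'\le N+1$. Hence,

$$\operatorname{rank}\Pi K\le N+n'+1\le2(N+1) \tag{S6}$$

whenever $\Pi K\neq0$.

Now let $n'=n$, and let $W$ be the ideal demultiplexing isometry, so that $W^\dagger=W^\dagger\Pi$. Summing over successful records, and using $|\operatorname{Tr}X|^2\le\operatorname{rank}(X)\operatorname{Tr}X^\dagger X$, we obtain

$$F=\frac{\sum_K|\operatorname{Tr}W^\dagger K|^2}{d\sum_K\operatorname{Tr}K^\dagger K}\le\frac{N+n+1}{d}.$$

This is Eq. (4).

In the receiver of Ref. [2], the carrier and one ancilla photon are detected, and the carrier never reaches the output modes. Equation (S5), with $m=2$ and $M=0$, then gives $\operatorname{rank}K\le2$.

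## Section E: Calculating the Capacity with a Limited Ancilla

We use three standard facts. First, the $r$-dimensional erasure channel has quantum capacity $(1-2\epsilon)\log_2r$ for $\epsilon\le\frac12$, and two-way capacity $(1-\epsilon)\log_2r$ [3,24]. Second, forward classical communication does not increase the quantum capacity [25]. Third, the coherent information is an achievable rate [26].

**Upper bounds.** An output outside the dual-rail space counts as a failure, and we let the receiver recognize it for free. Failure outcomes have Kraus operators of rank one. By Eq. (S6), all Kraus operators for an arriving carrier then have rank at most $r=2(N+1)$. Write each as $K=J_KK'$, where $K'$ maps into $\mathbb C^r$, $J_K$ is a partial isometry, and $K'^\dagger K'=K^\dagger K$.

The link can be simulated as follows. The sender applies the instrument $\{K'\}$, sends its output through an $r$-dimensional erasure channel, and announces $K$. If the system arrives, the receiver applies $J_K$ and outputs the corresponding record. Otherwise, the receiver prepares the fixed output that the device gives for vacuum.

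The capacities of the link are therefore at most those of this erasure channel. This gives the upper bounds in Eqs. (5) and (6). Taking $r=2$ gives the limit $1-2\epsilon$ for the receiver of Ref. [2].

**Lower bounds.** For $N<3$, there is nothing to prove. Otherwise, put $n=\lfloor\log_2(N+1)\rfloor-1$ and $d=2^n$. Use one rail for each carrier mode, with $L=d$ and no $B$ modes, and take the ancilla

$$Z^{-1/2}\sum_{|\mathbf j|=d-1}|\mathbf j\rangle_A|c(\mathbf j)\rangle_R,\qquad Z=\binom{2d-2}{d-1}.$$

Here $|\mathbf j|=\sum_xj_x$, and $c$ is defined in Eq. (1). The ancilla has $d-1+n\le2d-1\le N$ photons.

The total count is $d$ if the carrier arrives and $d-1$ if it is lost, so loss is heralded. On arrival, let $S=\{x:k_x\ge1\}$. By Eq. (S1), the register holds $P_S\psi$, up to a unitary determined by the record.

For a maximally entangled input, each of the $\binom{2d-1}{d-1}$ count vectors $\mathbf k$ occurs with probability $|S|/(dZ)$. It leaves a maximally entangled state of Schmidt rank $|S|$. Consequently,

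$$\mathbb E\frac1{|S|}=\frac1{dZ}\binom{2d-1}{d-1}=\frac{2d-1}{d^2}\le\frac2d ,$$

and Jensen's inequality gives $\mathbb E\log_2|S|\ge n-1$.

Since the receiver holds the record, the coherent information is the average of its conditional values:

$$I_c=(1-\epsilon)\,\mathbb E\log_2|S|-\epsilon n\ge(1-2\epsilon)n-1 .$$

With two-way communication, the receiver announces the record, and the parties concentrate the entanglement of the arriving rounds. This yields at least $(1-\epsilon)(n-1)$ Bell pairs per carrier, each of which teleports one qubit. Substituting $n>\log_2(N+1)-2$ completes Eqs. (5) and (6).

## Section F: Bounding Teleportation and Bell Measurements

As before, we may assume that all output modes of the sender's interferometer are counted. Let $M_s$ be the positive operator on $\mathbb C^d$ for which pattern $s$ has probability $\langle\psi|M_s|\psi\rangle$.

In exact teleportation, each successful Kraus operator has every vector as an eigenvector, so it is a multiple of the identity. The probability of obtaining $s$ and succeeding is therefore independent of $\psi$. It is at most $\langle\psi|M_s|\psi\rangle$ for every $\psi$, and so

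$$p\le\sum_s\lambda_{\min}(M_s). \tag{S7}$$

The total count determines the number of ancilla photons. It is thus enough to bound this sum when the sender's part $\rho$ of the ancilla has exactly $N$ photons, and then to average over $N$.

The idea is to examine a random sample of $r=\min\{d-1,N+1\}$ of the detected photons. For an ordered list of detectors $J=(i_1,\dots,i_r)$, with repetitions allowed, put $b_J=b_{i_1}\cdots b_{i_r}$. Write $(x)_r=x(x-1)\cdots(x-r+1)$. Each $b_J^\dagger b_J$ is diagonal in the detected Fock basis, and $\sum_Jb_J^\dagger b_J=(\hat n)_r$, where $\hat n$ is the total photon number. For every pattern $s$ of $N+1$ photons, the weights

$$w_J(s)=\frac{\langle s|b_J^\dagger b_J|s\rangle}{(N+1)_r}$$

are therefore nonnegative and sum to one over $J$. For any unit vectors $\psi_J$, it follows that

$$\sum_s\lambda_{\min}(M_s)\le\sum_J\sum_sw_J(s)\langle\psi_J|M_s|\psi_J\rangle=\sum_J\frac{\operatorname{Tr}\big[(|\psi_J\rangle\langle\psi_J|\otimes\rho)\,b_J^\dagger b_J\big]}{(N+1)_r}. \tag{S8}$$

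Now write $b_i=\alpha_i+\beta_i$, where $\alpha_i$ is a combination of input-mode annihilation operators and $\beta_i$ is a combination of ancilla-mode annihilation operators. Each equation $\alpha_i|\psi\rangle=0$ is one linear condition on $\psi$. Since $r<d$, we can choose $\psi_J$ to satisfy it for all $i$ in $J$. On this input, $b_J$ acts as $\beta_J=\beta_{i_1}\cdots\beta_{i_r}$.

The interferometer is unitary, so $\sum_i\beta_i^\dagger\beta_i$ is the ancilla photon number $\hat N$, and $\sum_J\beta_J^\dagger\beta_J=(\hat N)_r$. The right side of Eq. (S8) therefore equals

$$\frac{(N)_r}{(N+1)_r}=1-\frac r{N+1}=\max\left\{0,\ 1-\frac{d-1}{N+1}\right\}.$$

This is nondecreasing in $N$, so it also bounds any ancilla with at most $N$ photons. This proves Eq. (7) and the lower bound in Eq. (8).

To see that Eq. (7) is attained for $d=2$, use two rails with $L=N$ and the ancilla

$$(N+1)^{-1/2}\sum_{j=0}^N|j,N-j\rangle_A|j,N-j\rangle_B .$$

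The sender holds exactly $N$ photons. By Eq. (S1), each count vector $(k,N+1-k)$ with $1\le k\le N$ has probability $1/(N+1)$ and teleports the qubit up to known phases. Hence, $p=N/(N+1)$.

Finally, consider a fixed analyzer with $K$ ancilla photons that unambiguously identifies the $d^2$ Bell states of two photons, with average success probability $p$. Supplying one photon of a maximally entangled pair turns it into an exact teleporter with the same $p$, as in Section C. This teleporter has $N=K+1$, so

$$p\le\max\left\{0,\ 1-\frac{d-1}{K+2}\right\}.$$

For $d=2$ and $K=2^g-2$, the right side is $1-2^{-g}$, which is Grice's success probability.

## References

[1] P. G. Kwiat, J. Mod. Opt. **44**, 2173 (1997).

[2] L. Nemirovsky Levy, U. Pereg and M. Segev, arXiv:2307.05970.

[3] C. H. Bennett, D. P. DiVincenzo and J. A. Smolin, Phys. Rev. Lett. **78**, 3217 (1997).

[4] S. Pirandola, arXiv:2610.06832; A. Falco et al., arXiv:2610.12365.

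[5] P. G. Kwiat and H. Weinfurter, Phys. Rev. A **58**, R2623 (1998).

[6] P. Laha and P. van Loock, arXiv:2606.24591.

[7] J. Calsamiglia, Phys. Rev. A **65**, 030301(R) (2002).

[8] C. Vitelli et al., Nat. Photon. **7**, 521 (2013); E. Passaro et al., Phys. Rev. A **88**, 062321 (2013).

[9] S. K. Goyal et al., Sci. Rep. **4**, 4543 (2014).

[10] N. Bharos, L. Markovich and J. Borregaard, Quantum **9**, 1711 (2025); G. Üstün, E. G. Rieffel, S. J. Devitt and J. Saied, Phys. Rev. Applied **24**, 044024 (2025).

[11] "Limits on Linear-Optical Qudit Fusion with Minimal Ancillas," arXiv:2612.43102.

[12] T. Yamazaki and K. Azuma, Phys. Rev. Lett. **134**, 200801 (2025).

[13] E. Knill, R. Laflamme and G. J. Milburn, Nature **409**, 46 (2001).

[14] W. P. Grice, Phys. Rev. A **84**, 042331 (2011).

[15] J. D. Franson et al., Phys. Rev. Lett. **89**, 137901 (2002).

[16] J. J. Guanzon, M. S. Winnel, D. Singh, A. P. Lund and T. C. Ralph, PRX Quantum **5**, 020359 (2024).

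[17] D. Gottesman and I. L. Chuang, Nature **402**, 390 (1999).

[18] V. K. Goyal, J. Kovačević and J. A. Kelner, Appl. Comput. Harmon. Anal. **10**, 203 (2001).

[19] T. C. Ralph and A. P. Lund, AIP Conf. Proc. **1110**, 155 (2009); U. L. Andersen and T. C. Ralph, Phys. Rev. Lett. **111**, 050504 (2013).

[20] F. M. Spedalieri, H. Lee and J. P. Dowling, Phys. Rev. A **73**, 012334 (2006).

[21] J. Calsamiglia and N. Lütkenhaus, Appl. Phys. B **72**, 67 (2001).

[22] A. Olivo and F. Grosshans, Phys. Rev. A **98**, 042323 (2018).

[23] R. Vershynin, arXiv:1011.3027, Lemmas 5.2 and 5.4.

[24] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. **8**, 15043 (2017).

[25] H. Barnum, E. Knill and M. A. Nielsen, IEEE Trans. Inf. Theory **46**, 1317 (2000).

[26] I. Devetak, IEEE Trans. Inf. Theory **51**, 44 (2005).
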